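\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\mmod}{\text{-}\mathrm{mod}}
\newcommand{\grmod}{\text{-}\mathrm{grmod}}
\newcommand{\stab}{\text{-}\mathrm{stab}}
\newcommand{\grstab}{\text{-}\mathrm{grstab}}
\newcommand{\dgstab}{\text{-}\mathrm{dgstab}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

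\begin{document}

\title{When the Differential Graded Stable Category is an Orbit Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $A$ be a connected, finite-dimensional, self-injective algebra with a non-positive grading. Brightbill proved that the orbit category $A\grstab/\Omega(1)$ embeds in the dg-stable category of $A$ and generates it. We determine exactly when this embedding is an equivalence. This happens if and only if $A$ is concentrated in degree zero or $A\grstab$ is hereditary, and if and only if every finite-dimensional $A$-module is gradable. In all other cases the orbit category admits no triangulated structure. The proof rests on a converse to Keller's theorem on triangulated orbit categories. This converse also proves a conjecture of Amiot and Oppermann on cluster categories and a conjecture of Stai on periodic complexes, and it answers a question of Skowro\'nski on trivial extensions.
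\end{abstract}


\section{Introduction}

A finite-dimensional, graded, self-injective algebra $A$ has several stable categories. Its modules give $A\stab$, and its graded modules give $A\grstab$. Regarding $A$ as a dg-algebra with zero differential gives a third, the dg-stable category $A\dgstab = D^b_{dg}(A)/D^{perf}_{dg}(A)$. The first two can be described using modules alone. It is natural to ask when the same is true of the third.

For non-positively graded $A$, Brightbill \cite{Br} describes part of $A\dgstab$ in this way. He constructs a fully faithful functor $F_A$ from the orbit category $\mathcal{C}(A) = A\grstab/\Omega(1)$ to $A\dgstab$, and proves that its image generates $A\dgstab$ as a triangulated category. He also gives a sufficient condition for $F_A$ to be an equivalence, the One Morphism Rule, and verifies it for Nakayama algebras and Brauer tree algebras. In the other direction, he shows by computation that $F_A$ is not an equivalence for one grading of $\mathbb{C}[x,y]/(x^2,y^2)$. In this paper we complete his theorem by deciding, for every such $A$, whether $F_A$ is an equivalence.

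The problem is an instance of a general one. Keller \cite{Ke} embeds orbit categories of derived categories in triangulated hulls, and shows under mild hypotheses that nothing is added when the derived category is that of a hereditary category. Many triangulated hulls have since been identified; see Kalck and Yang \cite{KY}, Hanihara \cite{Han}, and Fan, Keller and Qiu \cite{FKQ}. Much less is known about the necessity of the hereditary hypothesis. Amiot and Oppermann \cite{AO} conjecture that it is necessary for the cluster category of a $\tau_2$-finite algebra. They prove this when the quiver has an oriented cycle, and when some indecomposable complex is fractionally Calabi--Yau of dimension different from one. Stai \cite{St1, St2} makes the analogous conjecture for powers of the shift functor, and proves it for non-triangular, stably hereditary, and gentle one-cycle algebras. To our knowledge, these are the closest earlier results, and both conjectures have remained open.

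In Section \ref{converse}, we prove a converse to Keller's theorem. We consider a triangulated category $\T$ and an automorphism $\Phi$ satisfying certain finiteness conditions, and show that if $\T/\Phi$ has weak kernels, then $\T$ is hereditary (Theorem \ref{abstract}). No dg-enhancement is needed. We use the description of hereditary categories by paths due to Chen and Ringel \cite{CR}. We also use an idea of Happel and Zacharia \cite{HZ}, who shorten paths by means of indecomposable cones to show that an algebra which is not piecewise hereditary has arbitrarily long indecomposable complexes. The new step is to pass from long indecomposable objects to a periodic configuration. That periodic objects obstruct essential surjectivity is familiar from covering theory \cite{DS}, and underlies the constructions of \cite{AO} and \cite{St2}.

In Section \ref{surjectivity}, we prove our main result, Theorem \ref{main}. For connected $A$, it states that $F_A$ is an equivalence if and only if $A$ is concentrated in degree zero or $A\grstab$ is hereditary. Equivalently, every finite-dimensional $A$-module is gradable. The One Morphism Rule turns out to be necessary as well as sufficient, and when it fails, $\mathcal{C}(A)$ carries no triangulated structure at all. We then make the answer explicit for trivial extensions and commutative algebras.

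In Section \ref{derived}, we apply Theorem \ref{abstract} to derived categories and prove the conjectures of Amiot--Oppermann and Stai.


\section{Notation and Definitions}

\subsection{Triangulated Categories}
\label{conventions}

We work over a field $k$, which is arbitrary unless stated otherwise. Algebras and modules are finite-dimensional, and modules are right modules. Throughout, $\T$ is a $k$-linear, Krull--Schmidt triangulated category with finite-dimensional morphism spaces. Subcategories are full.

We write $X \mid Y$ if $X$ is isomorphic to a direct summand of $Y$. For a class $\mathcal{S}$ of objects, $\add \mathcal{S}$ is its closure under finite sums and summands, and $\langle \mathcal{S} \rangle$ is its closure under finite sums, summands and extensions. We do not close under shifts. We write $\mathcal{S}^\perp$ for the class of $Y$ with $\Hom(\mathcal{S}, Y) = 0$, and $\mathcal{S} * \mathcal{S}'$ for the class of $E$ admitting a triangle $X \to E \to Y \xrightarrow{\delta} X[1]$ with $X \in \mathcal{S}$, $Y \in \mathcal{S}'$. We call $E$ the \textbf{cocone} of $\delta$.

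A morphism is \textbf{radical} if none of its components between indecomposable summands is invertible. The morphisms of $\T$ are themselves the objects of a Krull--Schmidt category, whose morphisms are commutative squares. A morphism is \textbf{indecomposable} if it is an indecomposable object of this category.

\begin{lemma}
\label{cone}
Let $X \xrightarrow{i} E \xrightarrow{p} Y \xrightarrow{\delta} X[1]$ be a triangle with $\delta$ indecomposable. Suppose $pei = 0$ for all $e \in \End(E)$. Then $E$ is indecomposable or zero. If $\delta$ is radical, then $E \neq 0$.
\end{lemma}

\begin{proof}
Any $e \in \End(E)$ extends to an endomorphism $(x,e,y)$ of the triangle. Since $\End(\delta)$ is local, either $x$ and $y$ are both invertible, or $1-x$ and $1-y$ are. Hence $e$ or $1-e$ is invertible, so $\End(E)$ is local or zero. If $E = 0$, then $\delta$ is an isomorphism between nonzero objects and is not radical.
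\end{proof}

Let $\mathcal{X} = \add \mathcal{X}$. A \textbf{right $\mathcal{X}$-approximation} of $E$ is a morphism $X \to E$, with $X \in \mathcal{X}$, through which every morphism from $\mathcal{X}$ to $E$ factors. If these always exist, $\mathcal{X}$ is \textbf{contravariantly finite}. An approximation can be chosen \textbf{minimal}, meaning that every endomorphism of $X$ over $E$ is invertible. We shall use Wakamatsu's lemma in the following form (see \cite[Proposition 2.3]{IY}). If $\mathcal{X}$ is closed under extensions and $X \to E$ is a minimal right $\mathcal{X}$-approximation, then in the triangle $X \to E \to Y \xrightarrow{\delta} X[1]$ we have $Y \in \mathcal{X}^\perp$, and $\delta$ is radical.

For a subcategory $\mathcal{S}$, we write $Z \le_{\mathcal{S}} X$ if the restriction of the functor $\Hom(-,Z)$ to $\mathcal{S}$ is isomorphic to a direct summand of the restriction of $\Hom(-,X)$.

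\subsection{Orbit Categories}

Let $\Phi$ be a $k$-linear exact autoequivalence of $\T$. As in \cite{Br}, we may assume that $\Phi$ is an automorphism, and we suppress the isomorphism $\Phi(X[1]) \cong (\Phi X)[1]$. The \textbf{orbit category} $\T/\Phi$ has the objects of $\T$, morphism spaces $\bigoplus_{n} \Hom(X, \Phi^n Y)$, and composition $(gf)_j = \sum_i \Phi^i(g_{j-i}) f_i$. An unadorned $\Hom$ always refers to $\T$.

A \textbf{weak kernel} of a morphism $f$ is a morphism $g$ such that $fg = 0$ and every $h$ with $fh=0$ factors through $g$. Every morphism in a triangulated category has one.

\begin{lemma}
\label{powers}
If $\T/\Phi$ has weak kernels, then so does $\T/\Phi^n$ for all $n \ge 1$.
\end{lemma}

\begin{proof}
The morphisms of $\T/\Phi$ are graded by $\Z/n\Z$, and $\T/\Phi^n$ is the degree zero part. Let $f: X \to Y$ have degree zero, and let $g: K \to X$ be a weak kernel in $\T/\Phi$, with homogeneous parts $g^{(j)}$, $0 \le j < n$. Then $fg^{(j)} = 0$. Let $\iota_j: \Phi^{-j}K \to K$ be the canonical isomorphism, which has degree $-j$. If $h$ has degree zero and $fh=0$, then $h = gu$ for some $u$, and so $h = \sum_j (g^{(j)}\iota_j)(\iota_j^{-1}u^{(-j)})$. Thus $(g^{(j)}\iota_j)_j: \bigoplus_j \Phi^{-j}K \to X$ is a weak kernel of $f$ in $\T/\Phi^n$.
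\end{proof}

\subsection{Hereditary Categories}

A \textbf{chain} from $X_0$ to $X_t$ is a sequence of indecomposable objects $X_0, \dots, X_t$ with $\Hom(X_{i-1}, X_i) \neq 0$ for all $i$. Let $\Gamma(\T)$ be the undirected graph whose vertices are the isomorphism classes of indecomposable objects, with an edge joining $X$ and $Y$ if $\Hom(X,Y) \neq 0$ or $Y \cong X[1]$. Each connected component spans a triangulated direct factor of $\T$, called a \textbf{block} \cite[Section 4.1]{CR}.

A \textbf{height function} assigns an integer $h(X)$ to each vertex $X$, in such a way that $h(X[1]) = h(X)+1$ and
\begin{equation*}
h(X) \le h(Y) \le h(X)+1 \quad \text{whenever } \Hom(X,Y) \neq 0.
\end{equation*}
We say $\T$ is \textbf{hereditary} if it has a height function. By \cite[Theorems 2.3 and 3.3]{CR}, an algebraic triangulated category is hereditary if and only if it is triangle equivalent to the bounded derived category of a hereditary abelian category. An algebra $\Lambda$ is \textbf{piecewise hereditary} if $D^b(\Lambda\mmod)$ is hereditary.

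The next lemma is a form of the path criterion in \cite[Section 5]{CR}. We include the short proof.

\begin{lemma}
\label{chains}
Suppose $\T$ is a block and is not hereditary. For any indecomposable $X$ and $Y$, there is a chain from $X$ to $Y[-j]$ for some $j \ge 0$.
\end{lemma}

\begin{proof}
For indecomposable $Z$, let $h(Z) \in \Z \cup \{\pm\infty\}$ be the supremum of those $n$ for which there is a chain from $X[n]$ to $Z$. Then $h(Z[1]) = h(Z)+1$. Let $u: Z \to Z'$ be a nonzero morphism of indecomposable objects. Clearly $h(Z) \le h(Z')$, with equality if $u$ is invertible. If $u$ is not invertible, let $C$ be an indecomposable summand of its cone. If one of the components $Z' \to C$ and $C \to Z[1]$ were zero, the other would be invertible, forcing $u=0$. So $Z', C, Z[1]$ is a chain, and $h(Z') \le h(Z)+1$.

Since $\Gamma(\T)$ is connected, $h$ is either a height function or is constant with value $\pm \infty$. The first case is excluded, and $h(X) \ge 0$. Hence $h(Y) = +\infty$.
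\end{proof}

\subsection{Graded Modules and the Dg-Stable Category}

Let $A = \bigoplus_{i \le 0} A^i$ be a self-injective algebra. We follow the notation of \cite{Br}. The grading shift is given by $X(n)^i = X^{i+n}$, and $\max(X)$ and $\min(X)$ are the largest and smallest degrees in which $X$ is nonzero. The category $A\grstab$ is triangulated with $[-1] = \Omega$, and is equivalent to the quotient of $D^b(A\grmod)$ by the perfect complexes. An $A$-module is \textbf{gradable} if it underlies a graded module. Forgetting the grading gives a fully faithful functor $A\grstab/(1) \to A\stab$.

We write $\mathcal{C}(A) = A\grstab/\Omega(1)$. We say $A$ satisfies the \textbf{One Morphism Rule} if, for all indecomposable $X, Y \in A\grmod$, the space $\Hom_{A\grstab}(X, \Omega^n Y(n))$ is nonzero for at most one $n$.

\begin{theorem}[Brightbill {\cite[Proposition 3.4, Theorem 3.10, Lemma 4.3]{Br}}]
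\label{source}
The morphism spaces of $\mathcal{C}(A)$ are finite-dimensional. There is a fully faithful functor $F_A: \mathcal{C}(A) \to A\dgstab$, equipping each graded module with the zero differential, whose image generates $A\dgstab$. If $A$ satisfies the One Morphism Rule, then $F_A$ is an equivalence.
\end{theorem}


\section{A Converse to Keller's Theorem}
\label{converse}

\subsection{Admissible Pairs}

\begin{definition}
A \textbf{wall} in $\T$ is a contravariantly finite subcategory of the form $\langle B \rangle$, where $B$ is a single object. The pair $(\T, \Phi)$ is \textbf{admissible} if:\\
(A1) For all $X, Y \in \T$, $\Hom(X, \Phi^n Y) = 0$ for all but finitely many $n$.\\
(A2) There are an object $G$ and an integer $r \ge 1$ such that every object of $\T$ is a summand of an object of $\G * \cdots * \G$ ($r$ factors), where $\G = \add\{\Phi^n G : n \in \Z\}$.\\
(A3) Every object of $\T$ lies in a wall.
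\end{definition}

\begin{theorem}
\label{abstract}
Let $(\T, \Phi)$ be admissible, and suppose $\T$ has finitely many blocks. If $\T/\Phi$ has weak kernels, then $\T$ is hereditary.
\end{theorem}

The proof occupies the rest of this section, in which $(\T,\Phi)$ is always admissible. We first assign to each indecomposable object an interval in $\Z$. When $\T$ is a non-hereditary block, these intervals can be arbitrarily long, and two objects with overlapping intervals can be merged into one. From the merged objects we cut out pieces which fit together periodically. The resulting morphism in the orbit category has no weak kernel.

\begin{definition}
Given $G$ as in (A2), the \textbf{range} of $X \in \T$ is the set
\begin{equation*}
\sigma(X) = \{ n \in \Z : \Hom(\Phi^n G, X) \neq 0\}.
\end{equation*}
For $I \subset \Z$, let $\T_I$ be the subcategory of objects with range contained in $I$. We abbreviate $\le_{\T_I}$ to $\le_I$.
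\end{definition}

The range is finite by (A1), and is nonempty for $X \ne 0$ by (A2). We have $\sigma(\Phi^n X) = \sigma(X)+n$, and $\T_I$ is closed under extensions and summands. All intervals below are intervals of integers.

\begin{lemma}
\label{range}
We can choose $G$ in (A2), together with an integer $c \ge 1$, so that $\sigma(G) \subset [-c,c]$ and:\\
1) $\sigma(X[\pm 1]) \subset \sigma(X) + [-c,c]$ for all $X$.\\
2) If $\sigma(X)$ and $\sigma(Y)$ are at distance greater than $c$, then $\Hom(X, Y[e]) = 0$ for $|e| \le 1$.\\
3) If $X$ is indecomposable, then $\sigma(X)$ is an interval.
\end{lemma}

\begin{proof}
Start with any $G$ as in (A2). Choose $a \ge 1$ with $\sigma(G[e]) \subset [-a,a]$ for $|e| \le 1$, and put $c = (2r+1)a$. For $J \subset \Z$, let $\mathcal{A}_J = \langle \Phi^n G : n \in J + [-ra, ra] \rangle$.

We show that $X \in \mathcal{A}_{\sigma(X)}$, by the usual ghost argument. Put $X_0 = X$, and inductively form triangles $G_i \to X_i \to X_{i+1} \to G_i[1]$, where $G_i \to X_i$ is a right $\G$-approximation with $G_i \in \add\{\Phi^n G : n \in \sigma(X_i)\}$. Each morphism $X_i \to X_{i+1}$ is killed by $\Hom(\G, -)$, so $\sigma(X_{i+1}) \subset \sigma(G_i[1]) \subset \sigma(X_i) + [-a,a]$. A composite of $r$ such morphisms is killed by $\Hom(Z,-)$ for every $Z$ in the $r$-fold product $\G * \cdots * \G$. By (A2), $X \to X_r$ is therefore zero, and $X$ is a summand of its cocone. By the octahedral axiom, this cocone lies in $\langle G_0, \dots, G_{r-1} \rangle \subset \mathcal{A}_{\sigma(X)}$.

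It follows that $\sigma(X[e]) \subset \sigma(X) + [-(r+1)a, (r+1)a]$ for $|e| \le 1$, which gives 1). If $\Hom(X, Y[e]) \neq 0$, then $\sigma(Y[e])$ meets $\sigma(X) + [-ra,ra]$, which gives 2).

Now let $X$ be indecomposable, and suppose $\sigma(X)$ is the union of nonempty sets $J$ and $J'$ at distance greater than $c$. Then $\Hom(\mathcal{A}_J, \mathcal{A}_{J'}[1]) = 0 = \Hom(\mathcal{A}_{J'}, \mathcal{A}_{J}[1])$, so $\add(\mathcal{A}_J \cup \mathcal{A}_{J'})$ is closed under extensions and contains $X$. Say $X \in \mathcal{A}_J$. Then $\sigma(X) \subset J + [-c,c]$, a contradiction. Thus consecutive elements of $\sigma(X)$ differ by at most $c$. Replacing $G$ by $G \oplus \Phi G \oplus \cdots \oplus \Phi^c G$ replaces $\sigma(X)$ by the interval $\sigma(X) + [-c,0]$. The new $G$ satisfies 3), and the argument above supplies a new $c$ for which the other assertions hold.
\end{proof}

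We fix such $G$ and $c$ from now on.

\subsection{Cutting Along a Wall}

Let $\B = \langle B \rangle$ be a wall, and write $\rho X \to X$ for a minimal right $\B$-approximation. We shall use three observations.

First, $\B \subset \T_{[-R,R]}$ for some $R$, since $\sigma(B)$ is finite.

Second, suppose $\Phi^n G \in \B$ for $|n| \le N$. The range of an object of $\B^\perp$ then misses $[-N,N]$. By Wakamatsu's lemma and Lemma \ref{range}, each $X$ lies in a triangle
\begin{equation}
\label{wall triangle}
\rho X \to X \to X_- \oplus X_+ \to (\rho X)[1]
\end{equation}
with $\sigma(X_-) \subset (-\infty,-N)$ and $\sigma(X_+) \subset (N, \infty)$.

Third, $Z \le_\B X$ implies $\rho Z \mid \rho X$. Indeed, the inclusion and retraction of functors lift to morphisms $\rho Z \to \rho X \to \rho Z$, whose composite is invertible by minimality.

The next lemma shows that if the ends of an indecomposable object are removed, some summand still spans the middle.

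\begin{lemma}
\label{cutting}
Let $P \to X \to Y_- \oplus Y_+ \to P[1]$ be a triangle, where $X$ is indecomposable and $\sigma(X)$ contains the nonempty interval $[a,b]$. Suppose $\sigma(Y_-) \subset (-\infty, a-c)$ and $\sigma(Y_+) \subset (b+c, \infty)$. Then $P$ has an indecomposable summand whose range contains $[a,b]$.
\end{lemma}

\begin{proof}
Suppose not. Since the ranges of indecomposable objects are intervals, $P = P_- \oplus P_+$ with $\sigma(P_-) \subset (-\infty, b)$ and $\sigma(P_+) \subset (a, \infty)$. By Lemma \ref{range}, $\Hom(Y_+, P_-[1]) = 0 = \Hom(Y_-, P_+[1])$. Hence $X$ is the direct sum of an object of $P_- * Y_-$ and an object of $P_+ * Y_+$. The range of the first omits $b$ and the range of the second omits $a$. Since $X$ is indecomposable, this is a contradiction.
\end{proof}

\subsection{Merging Indecomposable Objects}

Given a nonzero morphism $X \to Y$, we shall construct an indecomposable object which resembles $X$ away from $Y$, and resembles $Y$ away from $X$. The use of indecomposable cones here and in Corollary \ref{shorten} is modelled on Happel and Zacharia \cite{HZ}.

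\begin{lemma}
\label{merge}
Let $X, Y$ be indecomposable with $\Hom(X,Y) \neq 0$. Let $\mathcal{L}, \mathcal{R}$ be subcategories such that $\Hom(\mathcal{L}, Y[e]) = 0$ for $e = -1, 0$ and $\Hom(\mathcal{R}, X[e]) = 0$ for $|e| \le 1$. Let $T \in \mathcal{L}$ satisfy $\Hom(T,X) \neq 0$, and let $H$ be a covariant or contravariant representable functor with $H(Y) \neq 0$. Then there are an indecomposable $Z \in \langle X, Y, Y[-1] \rangle$ and integers $\epsilon \in \{0,1\}$, $d \ge 1$ such that
\begin{equation*}
\Hom(T,Z) \neq 0, \qquad H(Z[\epsilon]) \neq 0, \qquad Z \le_{\mathcal{L}} X, \qquad Z \le_{\mathcal{R}} Y^d[-\epsilon].
\end{equation*}
\end{lemma}

\begin{proof}
Let $u: X \to Y^d$ have as its components a basis of $\Hom(X,Y)$, and form the triangle
\begin{equation*}
C \xrightarrow{v} X \xrightarrow{u} Y^d \xrightarrow{w} C[1].
\end{equation*}
Since $\Hom(-,v)$ is invertible on $\mathcal{L}$, there is an indecomposable summand $X'$ of $C$ with $\Hom(T,X') \neq 0$, and $X' \le_{\mathcal{L}} X$. Let $q: C \to X'$ be the projection and put $b = q[1]w$. If $b$ were zero, $q$ would factor through $v$. Then $v$ would restrict to an isomorphism $X' \to X$, forcing $u = 0$. So $b \neq 0$.

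Choose a decomposition $Y^d \cong Y^n \oplus Y^{d-n}$ in which $b = (b_0, 0)$, with $n$ minimal. Then $n \ge 1$, and $b_0$ is an indecomposable morphism because $X'$ is indecomposable. Form the triangle
\begin{equation}
\label{second triangle}
X' \xrightarrow{i} E \xrightarrow{p} Y^n \xrightarrow{b_0} X'[1].
\end{equation}
Since $\Hom(-,i)$ is invertible on $\mathcal{L}$, we have $\Hom(T,E) \neq 0$ and $E \le_{\mathcal{L}} X$.

We claim that $gi = 0$ for every $g: E \to Y$. We have $gi \circ b_0[-1] = 0$, hence $giq \circ w[-1] = 0$. So $giq = g'v$ for some $g': X \to Y$. But $g'$ factors through $u$, so $g'v = 0$. As $q$ is a split epimorphism, the claim follows. In particular $pei = 0$ for all $e \in \End(E)$, and $E$ is indecomposable by Lemma \ref{cone}.

On $\mathcal{R}$, both $\Hom(-,w)$ and $\Hom(-,w[-1])$ are invertible. Hence $\Hom(-,b_0)$ and $\Hom(-,b_0[-1])$ restrict to split epimorphisms of functors on $\mathcal{R}$. It follows that $X' \le_{\mathcal{R}} Y^d[-1]$ and, by the long exact sequence of (\ref{second triangle}), that $E \le_{\mathcal{R}} Y^d$.

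Finally, $H(Y^n) \neq 0$, so (\ref{second triangle}) shows that $H(E) \neq 0$ or $H(X'[1]) \neq 0$. Take $(Z,\epsilon) = (E,0)$ in the first case and $(X',1)$ in the second.
\end{proof}

\begin{corollary}
\label{shorten}
If there is a chain from $X$ to $Y$, then there is a chain $X, Z, Y[-j]$ with $j \ge 0$.
\end{corollary}

\begin{proof}
Let $X_0, \dots, X_t$ be a chain with $t \ge 3$. If $\Hom(X_0, X_2[-\epsilon]) \neq 0$ for some $\epsilon \in \{0,1\}$, put $Z = X_2[-\epsilon]$. Otherwise, apply Lemma \ref{merge} to $X_1, X_2$, with $\mathcal{L} = \{X_0\}$, $\mathcal{R} = \{0\}$ and $H = \Hom(-,X_3)$. In both cases $X_0, Z, X_3[-\epsilon], \dots, X_t[-\epsilon]$ is a shorter chain, and we conclude by induction.
\end{proof}

From here through Proposition \ref{no kernel}, we assume that \emph{$\T$ is a block and is not hereditary}. For the derived category of an algebra of finite global dimension and $\Phi = [1]$, the next statement amounts to the theorem of \cite{HZ}.

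\begin{proposition}
\label{wide}
Every finite interval is contained in the range of an indecomposable object.
\end{proposition}

\begin{proof}
Suppose not. Since $\Phi$ translates ranges, the ranges of indecomposable objects then have bounded length. By Lemma \ref{range}, the function $p(Y) = \min \sigma(Y)$ changes by at most some constant $w$ along each edge of $\Gamma(\T)$.

Fix an indecomposable $X$, and note that $\Phi$ and $[1]$ act on the connected graph $\Gamma(\T)$ by commuting automorphisms. Each vertex $Y$ is adjacent to a summand of $\Phi^{p(Y)}G$. So there is a constant $\kappa$ such that each $Y$ is within distance $\kappa$ of $\Phi^{p(Y)}X$. Put $t(n) = p(X[n])$. Then $X[n+m]$ is within distance $\kappa$ of $\Phi^{t(n)}X[m]$, whence
\begin{equation*}
|t(n+m) - t(n) - t(m)| \le \kappa w \quad \text{for all } n, m \in \Z.
\end{equation*}
Such a function differs from a linear function $\Z \to \mathbb{R}$ by a bounded amount. Thus $\{t(j) : j \ge 0\}$ is bounded above or bounded below.

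On the other hand, for each $N \in \Z$, Lemma \ref{chains} and Corollary \ref{shorten} give a chain $X[j], Z, \Phi^N X$ with $j \ge 0$. Then $|t(j) - t(0) - N| \le 2w$. Letting $N \to \pm\infty$ gives a contradiction.
\end{proof}

We now merge two objects with overlapping ranges. It is essential that the constants do not depend on the objects.

\begin{proposition}
\label{gluing}
There are integers $s, D \ge 0$ with the following property. Let $W, W'$ be indecomposable with $[a,u] \subset \sigma(W)$ and $[u,b] \subset \sigma(W')$, where $a \le u-D$ and $b \ge u+D$. Then there are an indecomposable $Z$ and integers $0 \le j \le s$, $d \ge 1$ such that
\begin{equation*}
[a, b-sc] \subset \sigma(Z), \qquad Z \le_{(-\infty, u-D]} W, \qquad Z \le_{[u+D, \infty)} (W')^d[-j].
\end{equation*}
\end{proposition}

\begin{proof}
Applying a power of $\Phi$, we may assume $u=0$.

We first choose the constants. Fix a wall $\B = \langle B \rangle$ containing $G$, with $\B \subset \T_{[-R,R]}$. For each indecomposable summand $B'$ of $B[1]$ and each indecomposable summand $G'$ of $\bigoplus_{0 < n \le R+c} \Phi^n G$, use Lemma \ref{chains} to fix a chain
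\begin{equation}
\label{fixed chain}
B' = X_1, \dots, X_{t-1} = G'[-j_0], \qquad j_0 \ge 0.
\end{equation}
Let $s$ be the largest of the numbers $t + j_0$. Let $\mathcal{K}$ be the finite set of objects $X_i[-e]$, where $X_i$ occurs in one of these chains and $0 \le e \le s$. Choose $R' \ge R + sc$ with $\mathcal{K} \subset \T_{[-R',R']}$, and put
\begin{equation*}
D = R'+2c+1, \qquad \mathcal{L} = \T_{(-\infty, -D+c]}, \qquad \mathcal{R} = \T_{[D-c, \infty)}.
\end{equation*}
Then $\Phi^a G \in \mathcal{L}$ and $\Phi^b G \in \mathcal{R}$. By Lemma \ref{range}, for $|e| \le 1$ we have
\begin{equation}
\label{vanishing}
\Hom(\mathcal{L}, \T_{[-R',\infty)}[e]) = 0 = \Hom(\mathcal{R}, \T_{(-\infty,R']}[e]).
\end{equation}

Next we cut $W$ and $W'$, using the triangles (\ref{wall triangle}) with $N=0$. By (\ref{vanishing}), $W$ and $W_-$ represent the same functor on $\mathcal{L}$. Likewise $W'[-j]$ and $W'_+[-j]$ represent the same functor on $\mathcal{R}$ for $0 \le j \le s$. So there are indecomposable summands $L$ of $W_-$ and $L'$ of $W'_+$ with
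\begin{equation}
\label{halves}
a \in \sigma(L), \quad L \le_{\mathcal{L}} W, \qquad b \in \sigma(L'), \quad L'[-j] \le_{\mathcal{R}} W'[-j] \quad (0 \le j \le s).
\end{equation}
The component $L \to (\rho W)[1]$ is nonzero, since otherwise $L \mid W$, whereas $0 \in \sigma(W) \setminus \sigma(L)$. Hence $\Hom(L, B[1]) \neq 0$. In the same way $\Hom(L', B[1]) \neq 0$, so $\sigma(L')$ meets $(0, R+c]$. Thus one of the chains (\ref{fixed chain}) extends to a chain
\begin{equation*}
L, X_1, \dots, X_{t-1}, X_t = L'[-j_0].
\end{equation*}

We now merge along this chain. For $0 \le i < t$, we construct an indecomposable $Z_i \in \langle L, \mathcal{K} \rangle$ and an integer $0 \le e_i \le i$ such that
\begin{equation*}
a \in \sigma(Z_i), \qquad Z_i \le_{\mathcal{L}} L, \qquad \Hom(Z_i, X_{i+1}[-e_i]) \neq 0.
\end{equation*}
Start with $Z_0 = L$ and $e_0 = 0$. For $1 \le i < t$, apply Lemma \ref{merge} to $Z_{i-1}$ and $X_i[-e_{i-1}]$, with $T = \Phi^a G$ and $H = \Hom(-, X_{i+1}[-e_{i-1}])$. Its hypotheses hold by (\ref{vanishing}), because the first object lies in $\T_{(-\infty,R']}$ and the second in $\T_{[-R',\infty)}$. Let $Z_i$ be the resulting object and put $e_i = e_{i-1}+\epsilon$.

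Finally, put $j_1 = j_0 + e_{t-1} < s$. Apply Lemma \ref{merge} to $Z_{t-1}$ and $L'[-j_1]$, with $T = \Phi^a G$ and $H = \Hom(\Phi^b G[-j_1], -)$. Its hypotheses hold for the same reason. We obtain an indecomposable $Z$, and we put $j = j_1 + \epsilon$. By (\ref{halves}), $Z \le_{\mathcal{L}} W$ and $Z \le_{\mathcal{R}} (W')^d[-j]$. Moreover $a \in \sigma(Z)$ and $b \in \sigma(Z[j])$, so $[a, b-sc] \subset \sigma(Z)$ by Lemma \ref{range}.
\end{proof}

The pair $(\T, \Phi^{-1})$ is also admissible, and its ranges are the negatives of those above. So Proposition \ref{gluing} has a mirror image, in which the order of $\Z$ is reversed. Both statements remain true when $s$ and $D$ are increased. We fix $s$ and $D$ which work for both.

Put $\mu(X) = \dim \Hom(G,X)$. For $N \ge 0$, let $m(N) \ge 1$ be the least value of $\mu$ on indecomposable objects whose range contains $[-N,N]$. It exists by Proposition \ref{wide}.

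\begin{lemma}
\label{thin}
The sequence $m(N)$ is eventually constant.
\end{lemma}

\begin{proof}
The sequence is non-decreasing, so it suffices to bound it. Put $u = D+c$, and fix an indecomposable $W$ with $[-u,u] \subset \sigma(W)$. Let $N \ge u$. Apply Proposition \ref{gluing} at $u$ to $W$ and an indecomposable object with sufficiently large range. We obtain an indecomposable $Z$ with $[-u,N] \subset \sigma(Z)$ and $Z \le_{(-\infty,c]} W$. Applying the mirror image at $-u$ to $Z$ in the same way, we obtain an indecomposable $Z'$ with $[-N,N] \subset \sigma(Z')$ and $Z' \le_{[-c,\infty)} Z$. Since $G \in \T_{[-c,c]}$, we have $m(N) \le \mu(Z') \le \mu(Z) \le \mu(W)$.
\end{proof}

\subsection{Links}

Choose $m$ and $M_0 \ge 0$ with $m(N) = m$ for all $N \ge M_0$, and put $M = M_0 + sc$. We call an indecomposable object \textbf{long} if its range contains $[-M,M]$. By (A3), there is a wall $\B$ containing $\Phi^n G$ for $|n| \le M+c$ and $G[e]$ for $-s \le e \le 1$. From now on $\rho$ refers to this wall. Choose $R \ge M$ with $\B \subset \T_{[-R,R]}$, and put
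\begin{equation*}
u = R+D+c, \qquad \ell = 2u, \qquad \Theta = \Phi^\ell.
\end{equation*}
By Lemma \ref{range},
\begin{equation}
\label{orthogonal walls}
\Hom(\Theta^i \B, \Theta^j \B[e]) = 0 \quad \text{for } i \neq j \text{ and } |e| \le 1.
\end{equation}
Finally, fix an indecomposable $W$ with $\mu(W) = m$ and $[-u-sc, u+sc] \subset \sigma(W)$. For $0 \le j \le s$, the range of $W[-j]$ contains $[-u,u]$.

\begin{lemma}
\label{unique}
For $0 \le j \le s$, a decomposition of $\rho(W[-j])$ into indecomposable objects contains exactly one long summand. We denote it by $B_j$.
\end{lemma}

\begin{proof}
If $X$ is long, then $\rho X$ has a long summand, by Lemma \ref{cutting} applied to (\ref{wall triangle}) with $N = M+c$. This gives existence.

Let $U = \rho(W[-j])$. The cone of $U \to W[-j]$ lies in $\B^\perp$, and $G[-j], G[1-j] \in \B$. So $\Hom(G[-j], U) \cong \Hom(G[-j], W[-j])$, that is, $\mu(U[j]) = m$. If $B'$ is a long summand of $U$, then $[-M_0,M_0] \subset \sigma(B'[j])$, so $\mu(B'[j]) \ge m$. Since $\mu$ is additive and $m \ge 1$, there is at most one such summand.
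\end{proof}

\begin{definition}
A \textbf{link} from $B_i$ to $B_j$ is an indecomposable radical morphism $\delta: Y \to U[1] \oplus V[1]$ such that:\\
1) $U \in \B$ and $V \in \Theta\B$, with $B_i \mid U$ and $\Theta B_j \mid V$.\\
2) $Y \in (\B \cup \Theta\B)^\perp$ and $\sigma(Y) \subset (c, \ell-c)$.
\end{definition}

Note that $Y \neq 0$, since otherwise $\delta$ would decompose.

\begin{proposition}
\label{links}
For each $0 \le i \le s$, there is a link from $B_i$ to $B_j$ for some $0 \le j \le s$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{gluing} at $u$ to $W[-i]$ and $\Theta W$, with $a = -M$ and $b = \ell + M + sc$. We have $\B \subset \T_{(-\infty, u-D]}$ and $\Theta\B \subset \T_{[u+D,\infty)}$. So we obtain an indecomposable $Z$ with
\begin{equation*}
[-M, \ell+M] \subset \sigma(Z), \qquad Z \le_\B W[-i], \qquad Z \le_{\Theta\B} \Theta W^d[-j].
\end{equation*}

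By (\ref{orthogonal walls}), $\mathcal{X} = \add(\B \cup \Theta\B)$ is closed under extensions, and it is contravariantly finite. Write the minimal right $\mathcal{X}$-approximation of $Z$ as $U' \oplus V' \to Z$, with $U' \in \B$ and $V' \in \Theta\B$. Again by (\ref{orthogonal walls}), its components are minimal right approximations by $\B$ and $\Theta\B$. Therefore
\begin{equation}
\label{ends}
U' \mid \rho(W[-i]), \qquad V' \mid \Theta\rho(W[-j])^d.
\end{equation}

The cone of $U' \oplus V' \to Z$ lies in $\mathcal{X}^\perp$, so its range contains no integer within distance $M+c$ of $0$ or $\ell$. Hence the cone is $Y_- \oplus Y' \oplus Y_+$, where the three summands have ranges in
\begin{equation*}
(-\infty, -M-c), \qquad (M+c, \ell-M-c), \qquad (\ell+M+c, \infty),
\end{equation*}
respectively. Let $\delta': Y' \to U'[1] \oplus V'[1]$ be the restriction of the connecting morphism, which is radical, and let $P'$ be the cocone of $\delta'$. The octahedral axiom gives a triangle $P' \to Z \to Y_- \oplus Y_+ \to P'[1]$. By Lemma \ref{cutting}, $P'$ has an indecomposable summand $P$ with $[-M, \ell+M] \subset \sigma(P)$.

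Decompose $\delta'$ into indecomposable morphisms. Since $\Hom(\mathcal{X}, Y') = 0$, their cocones are indecomposable by Lemma \ref{cone}. So $P$ is the cocone of one of them, say $\delta: Y \to U[1] \oplus V[1]$, where $Y \mid Y'$, $U \mid U'$ and $V \mid V'$. Since $Y, V \in \B^\perp$, the morphism $U \to P$ is a right $\B$-approximation, and so $\rho P \mid U$. As $P$ is long, $U$ has a long summand. By (\ref{ends}) and Lemma \ref{unique}, this summand is $B_i$. The same argument, applied to the long object $\Theta^{-1}P$, shows that $B_j \mid \Theta^{-1}V$. Thus $\delta$ is a link.
\end{proof}

\subsection{A Morphism Without a Weak Kernel}

By Proposition \ref{links}, there is a cycle of links among the finitely many objects $B_j$. Let $q \ge 1$ be its length and put $\Psi = \Theta^q$. Repeating the cycle in both directions and applying $\Theta^i$ to the $i$th link, we obtain indecomposable radical morphisms
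\begin{equation*}
\delta_i: Y_i \to U_i[1] \oplus V_{i+1}[1] \quad (i \in \Z), \qquad \delta_{i+q} = \Psi \delta_i.
\end{equation*}
Here $U_i$ and $V_i$ lie in $\Theta^i\B$ and have a nonzero summand in common.

Let $X_i \in \Theta^i \B$ be the object in which each indecomposable occurs with the larger of its multiplicities in $U_i$ and $V_i$. Because of the common summand,
\begin{equation}
\label{overlap}
U_i \oplus V_i \nmid X_i.
\end{equation}
Choose split monomorphisms $U_i \to X_i \leftarrow V_i$, making all choices $\Psi$-periodic. The components of $\delta_i$ become morphisms $\alpha_i: Y_i \to X_i[1]$ and $\beta_i: Y_i \to X_{i+1}[1]$, which form a periodic zigzag
\begin{equation*}
\cdots \leftarrow Y_{-1} \xrightarrow{\beta_{-1}} X_0[1] \xleftarrow{\alpha_0} Y_0 \xrightarrow{\beta_0} X_1[1] \xleftarrow{\alpha_1} Y_1 \to \cdots
\end{equation*}
By Lemma \ref{range}, $\Hom(X_i,X_j) = 0 = \Hom(Y_i,Y_j)$ for $i \neq j$. Also $\Hom(X_i,Y_j) = 0$ for all $i$ and $j$. This holds by the definition of a link if $i \in \{j, j+1\}$, and by Lemma \ref{range} otherwise.

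For $N \ge 1$, the $\alpha_i$ and $\beta_i$ with $|i| \le N$ define a radical morphism
\begin{equation*}
\Delta_N: \bigoplus_{|i| \le N} Y_i \longrightarrow \Big( U_{-N} \oplus \bigoplus_{-N < i \le N} X_i \oplus V_{N+1} \Big)[1].
\end{equation*}
Let $E_N$ be its cocone.

\begin{lemma}
\label{zigzag}
$E_N$ is indecomposable. For any $K \in \T$, we have $E_N \nmid K$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{cone}, the first statement follows once $\Delta_N$ is shown to be indecomposable. In this proof, write $X_{-N}$ for $U_{-N}$ and $X_{N+1}$ for $V_{N+1}$. Every endomorphism of $\Delta_N$ is diagonal. So a decomposition $\Delta_N = \Delta' \oplus \Delta''$ is given by decompositions $Y_i = Y_i' \oplus Y_i''$ and $X_i = X_i' \oplus X_i''$ compatible with the $\alpha_i$ and $\beta_i$.

The indecomposable morphism $\delta_i$ is a summand of the morphism $Y_i \to X_i[1] \oplus X_{i+1}[1]$. By the Krull--Schmidt theorem, it is isomorphic to a summand of the primed part or of the double-primed part of this morphism. In the primed case,
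\begin{equation*}
Y_i'' = 0, \qquad U_i \mid X_i', \qquad V_{i+1} \mid X_{i+1}',
\end{equation*}
since $\Theta^i\B$ and $\Theta^{i+1}\B$ have no nonzero object in common. The other case is symmetric. If $\delta_{i-1}$ and $\delta_i$ fell into different cases, we would have $U_i \oplus V_i \mid X_i$, contrary to (\ref{overlap}). So we may assume that every $\delta_i$ falls into the primed case. Then every $Y_i''$ is zero, and by the definition of $X_i$, every $X_i''$ is zero. Thus $\Delta'' = 0$.

Since $\Delta_N$ is radical and $X_N \neq 0$, the morphism $X_N \to E_N$ is nonzero. But $\Hom(X_N, K) = 0$ for large $N$ by Lemma \ref{range}. This proves the second statement.
\end{proof}

\begin{proposition}
\label{no kernel}
Some morphism of $\T/\Psi$ has no weak kernel.
\end{proposition}

\begin{proof}
Put $Y = Y_0 \oplus \cdots \oplus Y_{q-1}$ and $X = X_0 \oplus \cdots \oplus X_{q-1}$. Since $X_q = \Psi X_0$, the $\alpha_i$ and $\beta_i$ with $0 \le i < q$ define a morphism $f: Y \to X[1]$ in $\T/\Psi$. A morphism $h: T \to Y$ in $\T/\Psi$ is a family $(h_i: T \to Y_i)_{i \in \Z}$ of morphisms in $\T$, almost all zero. We have $fh = 0$ if and only if
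\begin{equation}
\label{compatible}
\alpha_i h_i + \beta_{i-1}h_{i-1} = 0 \quad \text{for all } i.
\end{equation}
If $h_i = 0$ for $|i| > N$, this says precisely that $(h_i)$ is killed by $\Delta_N$.

Suppose $g = (g_i: K \to Y_i)$ is a weak kernel of $f$. For $n \in \Z$, put $g^{(n)}_i = \Psi^n(g_{i-nq}): \Psi^n K \to Y_i$. Each family $g^{(n)}$ satisfies (\ref{compatible}). By the composition formula in $\T/\Psi$, every finitely supported family satisfying (\ref{compatible}) is a finite sum $h_i = \sum_n g_i^{(n)} u_n$, with $u_n: T \to \Psi^n K$.

Let $J$ be the finite set of $n$ with $g_0^{(n)} \neq 0$. Choose $N$ so large that, for all $n \in J$, we have $E_N \nmid \Psi^n K$ and $g_i^{(n)} = 0$ for $|i| > N$. Let $p = (p_i): E_N \to \bigoplus_{|i| \le N} Y_i$ be the morphism in the triangle defining $E_N$. For $n \in J$, the family $g^{(n)}$ is killed by $\Delta_N$, so $g^{(n)} = p v_n$ for some $v_n: \Psi^n K \to E_N$. The family $p$, extended by zero, satisfies (\ref{compatible}). Hence there are $u_n: E_N \to \Psi^n K$ with
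\begin{equation*}
p_0 = \sum_{n \in J} g_0^{(n)} u_n = p_0 \sum_{n \in J} v_n u_n.
\end{equation*}
By the choice of $N$, each $v_n u_n$ lies in the radical of the local ring $\End(E_N)$. So $1 - \sum_{n \in J} v_n u_n$ is invertible, and $p_0 = 0$. But then the projection onto $Y_0$ factors through $\Delta_N$. This is impossible, since $\Delta_N$ is radical and $Y_0 \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Choose $n \ge 1$ such that $\Phi^n$ preserves each block of $\T$. The pair $(\T, \Phi^n)$ is admissible, with $G$ replaced by $G \oplus \cdots \oplus \Phi^{n-1}G$. Projecting to a block $\T'$ shows that $(\T', \Phi^n)$ is admissible. If $\T'$ is not hereditary, then by Proposition \ref{no kernel} there is a positive multiple $n'$ of $n$ such that $\T'/\Phi^{n'}$ does not have weak kernels. This category is a direct factor of $\T/\Phi^{n'}$, contradicting Lemma \ref{powers}. So every block has a height function, and hence so does $\T$.
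\end{proof}


\section{Essential Surjectivity}
\label{surjectivity}

\subsection{Admissibility of the Graded Stable Category}

Let $A$ be a non-positively graded self-injective algebra, concentrated in degrees $[-d,0]$, and let $\T = A\grstab$. The ideal $A^{<0}$ is nilpotent, so $\overline{A} = A/\rad(A)$ is concentrated in degree zero. Let $S_i$ denote the simple summands of $\overline{A}$. The simple graded modules are the $S_i(t)$. Let $\lambda$ be the Loewy length of $A$.

\begin{proposition}
\label{admissible}
The pairs $(A\grstab, (1))$ and $(A\grstab, \Omega(1))$ are admissible.
\end{proposition}

\begin{proof}
Condition (A1) is clear for $(1)$, and holds for $\Omega(1)$ by Theorem \ref{source}.

For (A3), let $\B_n$ consist of the objects stably isomorphic to modules concentrated in degrees $[-n,n]$. Every morphism $Y \to X[1]$ is represented by an extension of the module $Y$ by the module $X$, so $\B_n$ is closed under extensions. It is closed under summands by the Krull--Schmidt theorem. Thus $\B_n = \langle \bigoplus_{|t| \le n} \overline{A}(t) \rangle$. A right $\B_n$-approximation of $X$ is given by its largest graded submodule concentrated in degrees $[-n,n]$. So the $\B_n$ are walls, and they exhaust $\T$.

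For $(1)$, the radical filtration gives (A2) with $G = \overline{A}$ and $r = \lambda$.

It remains to prove (A2) for $\Phi = \Omega(1)$. We take $G = \bigoplus_{t=0}^d \overline{A}(t)$. In a complex of graded modules, we say that an element of degree $i$ in the $n$th term has \textbf{total degree} $n+i$. A simple module placed in position $n$ and total degree $t$ is the complex $S_i(n-t)[-n]$, whose image in $\T$ is $\Phi^n S_i(-t)$. This lies in $\G$ if $-d \le t \le 0$.

Let $X \neq 0$ be a graded module. Splice its minimal projective and injective resolutions into an acyclic complex $P^\bullet$ of projective modules, with $X = \ker(P^0 \to P^1)$. Since $A$ is non-positively graded, $\max(P^n) \le \max(X)$ for $n<0$ and $\min(P^n) \ge \min(X)$ for $n \ge 0$. Let $K^\bullet \subset P^\bullet$ be generated over $A$ by the elements of positive total degree. It is a subcomplex, because the differential raises total degree. In any decomposition of $P^n$ into indecomposable modules, $K^n$ is the sum of the summands generated in positive total degree. Moreover, $K^n = 0$ for $n \ll 0$ and $K^n = P^n$ for $n \gg 0$.

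Thus $Q = P^\bullet/K^\bullet$ is a bounded above complex of projective modules which agrees with $P^\bullet$ in all sufficiently negative positions. Modulo perfect complexes, it is therefore isomorphic to $P^{<0} \cong X[1]$. Now $Q$ lies in total degrees $\le 0$, $K^\bullet$ lies in total degrees $\ge 1-d$, and $H^n(Q) \cong H^{n+1}(K^\bullet)$. So the cohomology of $Q$ is finite-dimensional and lies in total degrees $[-d,0]$.

Let $Q_t \subset Q$ be spanned by the elements of total degree less than $t$ and the cycles of total degree $t$. This is a subcomplex of graded submodules. We have $Q_0 = Q$, and $Q_{-d-1}$ is acyclic. The quotient $Q_t/Q_{t-1}$ maps quasi-isomorphically onto its cohomology, which is a bounded complex with zero differential concentrated in total degree $t$. For $-d \le t \le 0$, the $\lambda$ radical layers of this complex lie in $\G$. Hence $X[1]$ lies in the product of $(d+1)\lambda$ copies of $\G$. As $X$ was arbitrary, (A2) holds.
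\end{proof}

We shall use the following fact. If $X$ is a non-projective indecomposable graded module, then the inclusion of a simple submodule $S$ is nonzero in $A\grstab$. Otherwise it would extend to the injective hull of $S$, which would then be a summand of $X$.

\begin{lemma}
\label{nakayama}
Suppose $A$ is connected and $A \neq A^0$. Then $A\grstab$ has finitely many blocks. If $h$ is a height function on $A\grstab$, then $h(S_i(t)) \to \mp\infty$ as $t \to \pm\infty$.
\end{lemma}

\begin{proof}
The Nakayama functor $\nu = - \otimes_A \Hom_k(A,k)$ is an autoequivalence of $A\grmod$ which commutes with grading shifts. It sends the projective cover $P_i$ of $S_i$ to the injective hull of $S_i$. So $\nu^{-1}S_i \cong \soc(P_i)$, which lies in degree $\min(P_i) \le 0$. Hence for some $N \ge 1$ we have $\nu^{-N}S_i \cong S_i(a_i)$ for all $i$, with $a_i \ge -\min(P_i)$. Since $A \neq A^0$, some $a_i$ is positive. The finite set of $t$ with $\Ext^1_{A\grmod}(S_i, S_j(t)) \neq 0$ is invariant under translation by $a_j - a_i$, so $a_i = a_j$ if it is nonempty. As $A$ is connected, all the $a_i$ have the same value $a > 0$. Thus $\nu^N S \cong S(-a)$ for every simple graded module $S$.

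Since $A$ is connected and not semisimple, no simple module is projective. If $I$ is the injective hull of $S$, then $\nu S \cong I/\rad(I)$, and the inclusion $S \subset \rad(I)$ is a nonzero morphism $S \to \nu S[-1]$ in $A\grstab$. Iterating, we see that $S$ and $S(-a)$ lie in the same block, and that $h(S(-a)) \ge h(S) + N$ for any height function $h$. Every block contains a simple module, so both claims follow.
\end{proof}

\subsection{The Main Theorem}

The categories in question decompose along the blocks of the algebra $A$, so we lose nothing by taking $A$ connected.

\begin{theorem}
\label{main}
Let $A$ be a connected, finite-dimensional, self-injective algebra over any field, with a non-positive grading. The following are equivalent:\\
1) $F_A: \mathcal{C}(A) \to A\dgstab$ is an equivalence.\\
2) The additive category $\mathcal{C}(A)$ admits a triangulated structure.\\
3) $\mathcal{C}(A)$ has weak kernels.\\
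4) $A = A^0$, or $A\grstab$ is hereditary.\\
5) $A$ satisfies the One Morphism Rule.\\
6) $\max(X) - \min(X)$ is bounded on the indecomposable graded modules.\\
7) Every finite-dimensional $A$-module is gradable.
\end{theorem}

\begin{proof}
We have 5) $\Rightarrow$ 1) by Theorem \ref{source}, and 1) $\Rightarrow$ 2) $\Rightarrow$ 3) is clear. The implication 6) $\Rightarrow$ 7) holds for every $\Z$-graded right artinian ring, by Dugas \cite{Du}. If $A = A^0$, then each indecomposable graded module lies in a single degree, which is preserved by $\Omega$. So 4), 5) and 6) hold, and with them all seven conditions. We may therefore assume $A \neq A^0$. By Proposition \ref{admissible} and Lemma \ref{nakayama}, Theorem \ref{abstract} applies to both $\Omega(1)$ and $(1)$.

3) $\Rightarrow$ 4). Apply Theorem \ref{abstract} with $\Phi = \Omega(1)$.

7) $\Rightarrow$ 4). The functor $A\grstab/(1) \to A\stab$ is an equivalence, so $A\grstab/(1)$ has weak kernels. Apply Theorem \ref{abstract} with $\Phi = (1)$.

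4) $\Rightarrow$ 5). Let $h$ be a height function. If the rule fails, there are non-projective indecomposable $X, Y$ and $n \ge 1$ such that $\Hom(X,Y)$ and $\Hom(X, Y(n)[-n])$ are both nonzero. Applying the shift $(t)$, we obtain
\begin{equation*}
h(Y(t)) \le h(X(t)) + 1 \le h(Y(t+n)) - n + 1 \le h(Y(t+n))
\end{equation*}
for all $t$. So $h(Y(nt)) \ge h(Y)$ for all $t \ge 0$. But if $S$ is a simple submodule of $Y$, then $h(Y(nt)) \le h(S(nt)) + 1$, which tends to $-\infty$ by Lemma \ref{nakayama}. This is a contradiction.

4) $\Rightarrow$ 6). Let $X$ be a non-projective indecomposable graded module, shifted so that it contains some $S_i$. If $X$ also contains $S_j(t)$, then $|h(S_j(t)) - h(S_i)| \le 1$. By Lemma \ref{nakayama}, $|t| \le t_0$ for some $t_0$ independent of $X$. Since $X$ embeds in the injective hull of its socle, it is concentrated in degrees $[-t_0, t_0+d]$. For indecomposable projective $X$ we have $\max(X) - \min(X) \le d$.
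\end{proof}

\begin{remark}
Condition 7) is unchanged when all degrees of $A$ are multiplied by a positive integer. Hence so is condition 1), although the category $A\dgstab$ itself generally changes.
\end{remark}

\begin{corollary}
\label{gldim}
Let $A$ be as in Theorem \ref{main}, with $A \neq A^0$. If $F_A$ is an equivalence, then $A^0$ has finite global dimension. When $k$ is algebraically closed, $F_A$ is an equivalence if and only if $A\grstab$ is triangle equivalent to $D^b(\Lambda\mmod)$ for a piecewise hereditary algebra $\Lambda$.
\end{corollary}

\begin{proof}
If $A\grstab$ has a height function, then $\Hom(\overline{A}, \overline{A}[i]) = 0$ for $i \gg 0$. For $i \ge 1$ this space is $\Ext^i_{A^0}(\overline{A}, \overline{A})$, because the degree zero part of the minimal graded projective resolution of $\overline{A}$ is a projective resolution over $A^0$. This proves the first claim. Over an algebraically closed field, Yamaura \cite[Theorem 1.3]{Ya} shows that if $A^0$ has finite global dimension, then $A\grstab$ is triangle equivalent to $D^b(\Lambda\mmod)$ for some algebra $\Lambda$. The second claim now follows from Theorem \ref{main}.
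\end{proof}

\subsection{Trivial Extensions and Commutative Algebras}

Skowro\'nski asked for which algebras $\Lambda$ every module over the trivial extension $T(\Lambda) = \Lambda \ltimes \Hom_k(\Lambda,k)$ is gradable (see \cite[Question 1.3]{AO}). Theorem \ref{main} gives the answer.

\begin{corollary}
Let $\Lambda$ be an algebra, and grade $A = T(\Lambda)$ with $\Lambda$ in degree zero and $\Hom_k(\Lambda,k)$ in degree $-d < 0$. The following are equivalent:\\
1) $F_A$ is an equivalence.\\
2) Every $A$-module is gradable.\\
3) $\Lambda$ is piecewise hereditary.
\end{corollary}

\begin{proof}
We may assume $\Lambda$ is connected. Conditions 1) and 2) are equivalent by Theorem \ref{main}, and 2) does not depend on $d$, so we may take $d = 1$. If 1) holds, $\Lambda$ has finite global dimension by Corollary \ref{gldim}. The same is true if 3) holds, since a height function bounds the degrees of extensions between simple modules. In either case $A\grstab$ is triangle equivalent to $D^b(\Lambda\mmod)$ by Happel's theorem \cite{Hap}, and Theorem \ref{main} applies.
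\end{proof}

\begin{corollary}
Let $k$ be algebraically closed, and let $A$ be as in Theorem \ref{main}. Suppose $A$ is commutative with maximal ideal $\mathfrak{m}$, and $A \neq A^0$. Then $F_A$ is an equivalence if and only if one of the following holds:\\
1) $A \cong k[x]/(x^n)$ with $x$ homogeneous.\\
2) $\mathfrak{m}^3 = 0$ and $\mathfrak{m}/\mathfrak{m}^2$ is concentrated in a single degree.
\end{corollary}

\begin{proof}
We use condition 7) of Theorem \ref{main}. In case 1), every module is a sum of modules $k[x]/(x^i)$. In case 2), a module $X$ without free summands is killed by $\soc(A) \supset \mathfrak{m}^2$. We grade it by placing $X\mathfrak{m}$ in the degree of $\mathfrak{m}/\mathfrak{m}^2$ and a complement in degree zero.

Conversely, suppose every module is gradable. Then every ideal $I$ is homogeneous, being the annihilator of $A/I$. So every subspace of $\mathfrak{m}/\mathfrak{m}^2$ is graded, and $\mathfrak{m}/\mathfrak{m}^2$ lies in a single degree, which is nonzero. If $V$ is the component of $A$ in this degree, then $A = k \oplus V \oplus V^2 \oplus \cdots$. If $\dim V = 1$ we are in case 1), so assume $\dim V \ge 2$.

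For $0 \neq x \in V$ and $z \in V^2$, the homogeneous ideal $(x+z)$ contains $z$, which forces $z \in xV$. Thus $xV = V^2$ for all nonzero $x \in V$. Equivalently, for every nonzero linear form $\phi$ on $V^2$, the bilinear form $\phi(xy)$ on $V$ is nondegenerate. As $k$ is algebraically closed, this forces $\dim V^2 \le 1$. Then some nonzero $x \in V$ has $x^2 = 0$, and $V^3 = xV^2 = x^2V = 0$.
\end{proof}

In particular, for $A = k[x,y]/(x^2,y^2)$ with $x$ and $y$ homogeneous, $F_A$ is an equivalence if and only if $x$ and $y$ have the same degree. The example of \cite[Section 4.3]{Br} is the case of degrees $0$ and $-1$.


\section{Cluster Categories and Periodic Complexes}
\label{derived}

In this section, $k$ is algebraically closed, $\Lambda$ is an algebra of finite global dimension, and $\T = D^b(\Lambda\mmod)$.

\begin{lemma}
\label{derived walls}
$\T$ has finitely many blocks and satisfies (A3).
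\end{lemma}

\begin{proof}
Every block contains an indecomposable projective module. Let $\B_n$ consist of the objects isomorphic to complexes of projective modules in positions $[-n,n]$. Then $\B_n = \langle \bigoplus_{|i| \le n} \Lambda[i] \rangle$, and these subcategories exhaust $\T$. Given $X$, let $P^\bullet$ be a projective resolution of $\tau_{\le n}X$ in positions $\le n$. Every morphism from $\B_n$ to $X$ factors through a chain map to $P^\bullet$, which lands in the subcomplex $P^{\ge -n}$. So $P^{\ge -n} \to X$ is a right $\B_n$-approximation.
\end{proof}

Let $\mathbb{S}$ be the Serre functor of $\T$. Following \cite{AO}, we call $\Lambda$ \textbf{$\tau_2$-finite} if it has global dimension at most two and the tensor algebra of $\Ext^2_\Lambda(\Hom_k(\Lambda,k), \Lambda)$ over $\Lambda$ is finite-dimensional. The \textbf{cluster category} $\mathcal{C}_\Lambda$ is the triangulated hull of $\T/\mathbb{S}[-2]$. It comes with an exact functor $\pi: \T \to \mathcal{C}_\Lambda$ which induces a fully faithful functor on the orbit category. When $\Lambda$ is $\tau_2$-finite, Amiot \cite[Theorem 4.10]{Am} proves that $\mathcal{C}_\Lambda$ has finite-dimensional morphism spaces and that $\pi\Lambda$ is cluster-tilting. In particular,
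\begin{equation}
\label{cluster tilting}
\add \pi\Lambda = \{ X \in \mathcal{C}_\Lambda : \Hom_{\mathcal{C}_\Lambda}(\pi\Lambda, X[1]) = 0 \}.
\end{equation}
The following statement is Conjecture 1.2 of \cite{AO}, where $\tau_2$-finiteness is a standing assumption.

\begin{theorem}
Let $\Lambda$ be $\tau_2$-finite. Then $\pi: D^b(\Lambda\mmod) \to \mathcal{C}_\Lambda$ is essentially surjective if and only if $\Lambda$ is piecewise hereditary.
\end{theorem}

\begin{proof}
Sufficiency follows from Keller's theorem \cite{Ke}, as noted in \cite{AO}. For necessity, it is enough by Theorem \ref{abstract} and Lemma \ref{derived walls} to check (A1) and (A2) for $\Phi = \mathbb{S}[-2]$. Condition (A1) holds because the morphism spaces of $\mathcal{C}_\Lambda$ are finite-dimensional.

Let $\mathcal{U} = \add\{\Phi^n\Lambda : n \in \Z\}$. By (A1), any $X \in \T$ lies in a triangle $U_1 \to U_0 \to X \to U_1[1]$ in which $U_0 \to X$ is a right $\mathcal{U}$-approximation. By (\ref{cluster tilting}) we have $\Hom(\mathcal{U}, U_0[1]) = 0$, hence $\Hom(\mathcal{U}, U_1[1]) = 0$, hence $\pi U_1 \in \add \pi\Lambda$. So in the orbit category, the identity of $U_1$ factors through a sum of copies of $\Lambda$. Taking the component of degree zero shows that $U_1 \in \mathcal{U}$. Thus $\T = \mathcal{U} * \mathcal{U}[1]$, and (A2) holds with $G = \Lambda \oplus \Lambda[1]$ and $r=2$.
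\end{proof}

Our last result was conjectured by Stai \cite{St1, St2}.

\begin{theorem}
Let $\Lambda$ have finite global dimension, and let $n \ge 1$. Then $D^b(\Lambda\mmod)/[n]$ is triangulated if and only if $\Lambda$ is piecewise hereditary.
\end{theorem}

\begin{proof}
Sufficiency is again due to Keller \cite{Ke}. For necessity, put $\Phi = [n]$. Condition (A1) holds because the global dimension is finite. Any bounded complex $X^\bullet$ is filtered by the subcomplexes $X^\bullet \rad^j(\Lambda)$. The subquotients are complexes of semisimple modules, hence sums of shifts of simple modules. So (A2) holds with $G = \bigoplus_{0 \le i < n} (\Lambda/\rad(\Lambda))[i]$ and $r$ the Loewy length of $\Lambda$. Theorem \ref{abstract} and Lemma \ref{derived walls} complete the proof.
\end{proof}


\end{document}
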